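\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hr}{\textup{h}}
\newcommand{\vr}{\textup{v}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ent}{\mathbf{H}}
\newcommand{\info}{\mathbf{I}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rank}{\operatorname{rank}}

\title{A bilinear Bogolyubov-Ruzsa lemma with almost optimal bounds\\ and few operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Taking differences repeatedly along the rows and columns of a set $A\subset\F^n\times\F^n$ of density $\alpha$ produces a bilinear variety of small codimension. Hosseini and Lovett obtained codimension $O(\log^{80}\alpha^{-1})$, and Polcyn, Reiher and Schoen recently lowered the exponent to $8$. No exponent below $1$ is possible.

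We show that the exponent tends to $1$ exponentially fast in the number of operations: $6\log_2\eps^{-1}+O(1)$ operations give codimension $O(\eps^{-4}\log^{1+\eps}\alpha^{-1})$. In particular, $O(\log\log\log\alpha^{-1})$ operations give a variety whose codimension is optimal up to a factor $O((\log\log\alpha^{-1})^4)$, and whose number of bilinear equations is optimal up to a constant factor.
\end{abstract}

\section{Introduction}

A dense subset of a vector space need not contain a large subspace, but a few additions are enough to create one. This fact, the Bogolyubov-Ruzsa lemma, underlies much of the quantitative work on the Gowers norms. Throughout, $\F=\F_p$ for a fixed prime $p$, implied constants depend only on $p$, and $\log$ is to base $2$. We write $kA$ for the $k$-fold sumset of $A$. Sanders~\cite{Sa} proved the first polylogarithmic bound, with exponent $4$, and this has recently been improved.

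\begin{theorem}[\cite{Fei,HKL}]\label{thm:linear-known}
Let $A\subset\F^n$ have density $\alpha$. Then $2A-2A$ contains a subspace of codimension $O(\log^3(2/\alpha))$, and $4A-4A$ contains a subspace of codimension $O(\log^2(2/\alpha))$.
\end{theorem}

The second bound is from \cite{HKL}; a quadratic bound with more summands appears in \cite{PRS}. The polynomial Bogolyubov conjecture, which is open, asks for codimension $O(\log(2/\alpha))$ with a bounded number of summands.

The bilinear version of the lemma arose in work on the $U^4$ norm \cite{GM4}. For $A\subset\F^n\times\F^n$ put
\[
\phi_\hr(A)=\{(x-x',y):(x,y),(x',y)\in A\},\qquad
\phi_\vr(A)=\{(x,y-y'):(x,y),(x,y')\in A\}.
\]
For a word $w=w_1\cdots w_m$ in the letters $\hr,\vr$, let $\phi_w=\phi_{w_1}\circ\cdots\circ\phi_{w_m}$, so that the last letter acts first. A \emph{bilinear variety} of codimension $r_1+r_2+r_3$ is the common zero set of $r_3$ bilinear forms inside a product $V\times W$ of subspaces of codimensions $r_1$ and $r_2$. Gowers and Mili\'cevi\'c~\cite{GM} and Bienvenu and L\^e~\cite{BL} showed that, for a suitable $w$, the set $\phi_w(A)$ contains a bilinear variety whose codimension is bounded in terms of the density of $A$. Polylogarithmic bounds came later.

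\begin{theorem}[\cite{HL,PRS}]\label{thm:known}
Let $A\subset\F^n\times\F^n$ have density $\alpha$. For $w=\hr\vr\vr\hr\vr\vr\vr\hr\hr$, the set $\phi_w(A)$ contains a bilinear variety of codimension $O(\log^{80}(2/\alpha))$. For a longer word, depending on $p$, it contains one of codimension $O(\log^8(2/\alpha))$.
\end{theorem}

The first statement is the main theorem of Hosseini and Lovett~\cite{HL}. The second is due to Polcyn, Reiher and Schoen~\cite{PRS}, who fed stronger linear results into the same proof. When all rows and columns of $A$ are already subspaces, Mili\'cevi\'c~\cite{Mi} obtained the exponent $3$.

We prove that every exponent above $1$ can be reached, and that the number of operations needed is only logarithmic in the distance from $1$.

\begin{theorem}[\textbf{Main theorem}]\label{thm:main}
There is an integer $C=C(p)$ such that the following holds. Let $A\subset\F^n\times\F^n$ have density $\alpha$, let $L=\log(2/\alpha)$ and let $0<\eps\le1/2$. Put $\ell=\lceil\log\eps^{-1}\rceil+C$ and
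\[
w=\hr\,\vr^{\ell}\,\hr^{2\ell}\,\vr\,\hr^{2\ell}\,\vr\,\hr^{\ell}.
\]
Then $\phi_w(A)$ contains a bilinear variety of codimension $O(\eps^{-4}L^{1+\eps})$, defined using $O(L^{1+\eps})$ bilinear forms.
\end{theorem}

The word has length $6\ell+3$, and it has seven blocks of equal letters whatever the value of $\eps$. Since the bound is uniform in $\eps$, we may take $\eps=1/\log L$.

\begin{corollary}\label{cor:endpoint}
If $L\ge4$, then there is a word $w$ of length $6\log\log L+O(1)$ such that $\phi_w(A)$ contains a bilinear variety of codimension $O(L\log^4L)$, defined using $O(L)$ bilinear forms.
\end{corollary}

No word can do with $o(L)$ bilinear forms. Indeed, let $A$ be the zero set of $r$ bilinear forms whose nontrivial combinations all have very large rank. Then $\alpha\ge p^{-r}$ and $\phi_w(A)=A$, and a variety of bounded codimension inside $A$ needs $r$ bilinear forms.

We do not obtain codimension $O(L)$ with a fixed word. Such a result, applied to $\F^n\times A_0$, would prove the polynomial Bogolyubov conjecture for $A_0$. The same reduction puts the rate in Theorem~\ref{thm:main} in context. Our word forms sums of $K=2^{\ell+2}$ terms in the vertical direction and gives the exponent $1+O(1/K)$. By \cite[Theorem 4]{HKL}, almost-periodicity of $K$-fold convolutions in total variation cannot give an exponent below $1+1/(K-1)$, even in the linear problem. This is a limit on a method, and not a lower bound for sumsets.

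\subsection{The Fourier transform of a spread set}

Theorem~\ref{thm:linear-known} is not strong enough for our purposes, so we prove a linear result of our own. Following Kelley and Meka~\cite{KM}, with a slightly different parametrization, call a nonempty subset $T$ of an affine space \emph{$\eta$-spread} if its density in every affine subspace of codimension $j$ is at most $p^{\eta j}$ times its density in the whole space. Write $e(t)=\exp(2\pi it/p)$ and $\widehat\mu(\xi)=\E_x\,\mu(x)e(-\xi\cdot x)$.

\begin{theorem}\label{thm:spread}
There are constants $c_0>0$ and $C_0\ge1$, depending only on $p$, such that the following holds for all $\lambda\ge2$ and $0<\eps\le1$. Let $T\subset\F^n$ have density at least $p^{-\lambda}$ and be $c_0\lambda^{-\eps}$-spread. Let $\mu$ be the multiple of $1_T$ with mean $1$. Then $\sum_\xi|\widehat\mu(\xi)|^k\le1.1$ for all $k\ge C_0/\eps$.
\end{theorem}

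\begin{corollary}\label{cor:linear}
Let $\lambda\ge2$, $0<\eps\le1$ and $k\ge C_0/\eps$. If $T$ has density at least $p^{-\lambda}$ in a coset of a subspace $M$, then $kT-kT$ contains a subspace of $M$ of codimension $O(\lambda^{1+\eps})$.
\end{corollary}

Our outline is that of \cite{GM,BL,HL}: find subspaces in the rows, make them depend linearly on the row, and then fill in the missing rows. In \cite{HL} the last two stages each lose at least a square, and we replace both. The main outside inputs are the polynomial Freiman-Ruzsa theorem of Gowers, Green, Manners and Tao~\cite{GGMT1,GGMT2} and the subspace covering results of Green and Peluse~\cite{GP}. The idea of using one fixed row to choose compatible bases for the others is taken from \cite{Mi}. The word is short because each iteration in the proof either takes place inside a single row, where it costs only summands, or applies no operation at all.

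\paragraph*{Paper organization.} Section~\ref{sec:main} proves Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:spread} and Corollary~\ref{cor:linear}. These are proved in Section~\ref{sec:spread}, which needs only Lemma~\ref{lem:energy} from Section~\ref{sec:main}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We prove the theorem with codimension $O(\eps^{-4}L^{1+7\eps})$. The stated bound follows on replacing $\eps$ by $\eps/7$ and increasing $C$. There are six steps. Steps 1, 2, 5 and 6 apply the letters of $w$, while Steps 3 and 4 only examine the set obtained so far.

Write $G$ and $H$ for the copies of $\F^n$ containing $x$ and $y$, and write $B_y=\{x:(x,y)\in B\}$ for a row of a set $B$. Entropy $\ent$ and mutual information $\info$ are measured in base $p$. Put
\[
k=\lceil C_0/\eps\rceil,\qquad s=2k\lceil1/\eps\rceil+2,
\]
and take $C$ so large that $2^\ell\ge2k$ and $2^{2\ell}\ge s$. Then $\phi_{\hr^\ell}$ replaces a nonempty row $S$ by a superset of $kS-kS$, and $\phi_{\vr^\ell}$ does the same for columns. If a row contains a union $\cA$ of subspaces, then after $\phi_{\hr^{2\ell}}$ it contains $s\cA$.

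\paragraph{Step 1.}
Let $A^1=\phi_{\hr^\ell}(A)$, and let $Y$ be the set of $z\in H$ for which $A_z$ has density at least $\alpha/2$. Then $Y$ has density at least $\alpha/2$. By Corollary~\ref{cor:linear}, for each $z\in Y$ the row $A^1_z$ contains a subspace $V_z$ of codimension at most $d$, where $d=O(L^{1+\eps})$. We may assume that $d\ge2$ and $\alpha/2\ge p^{-d}$. Put $U_z=V_z^\perp$ for $z\in Y$, and $U_z=\{0\}$ otherwise.

\paragraph{Step 2.}
Let $A^2=\phi_{\hr^{2\ell}\vr}(A^1)$ and $A^3=\phi_{\hr^{2\ell}\vr}(A^2)$. Row $a$ of $\phi_\vr(A^1)$ contains $V_z\cap V_{z+a}$ whenever $z,z+a\in Y$. We will show that many of these subspaces lie in a single subspace of $A^2_a$.

We need three known results. The entropic Ruzsa distance is $\dist[X;X']=\ent[X-X']-\frac12\ent[X]-\frac12\ent[X']$, where $X$ and $X'$ are taken to be independent.

\begin{theorem}[\cite{GGMT1,GGMT2}]\label{thm:pfr}
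Let $X,X'$ be random variables in a finite vector space over $\F$. There is a subspace $M$, with quotient map $\pi$, such that
\[
\ent[\pi X]+\big(\dim M-\ent[X\mid\pi X]\big)=O(\dist[X;X']).
\]
\end{theorem}

The left side is twice the distance from $X$ to the uniform distribution on $M$, and both of its terms are nonnegative. In particular, the support of $X$ has density at least $p^{-O(\dist[X;X'])}$ in some coset of $M$.

The second result is the entropic Balog-Szemer\'edi-Gowers lemma \cite[Appendix A]{GGMT1}. For jointly distributed $X,X'$ and $Z=X+X'$, it states that
\begin{equation}\label{eq:bsg}
\sum_z\Pr[Z=z]\,\dist\big[(X\mid Z=z);(X'\mid Z=z)\big]\le3\info[X:X']+2\ent[Z]-\ent[X]-\ent[X'].
\end{equation}

\begin{theorem}[{\cite[Lemma 3.3]{GP}}]\label{thm:cover}
Let $V$ be a random subspace of a finite vector space over $\F$, and let $X$ be a uniform element of $V$. There is a fixed subspace $W$ with $\dim W=O(\ent[X])$ and $\Pr[V\subset W]\ge\frac12p^{-O(\ent[X])}$.
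\end{theorem}

The next lemma combines the proof of Theorem~\ref{thm:cover} in \cite{GP} with the standard device of conditioning on samples to reduce mutual information.

\begin{lemma}\label{lem:sharp}
Let $V$ be a random subspace of a space of dimension $D$, let $\cA$ be the union of its possible values, and let $1\le m\le D$ be an integer. There are subspaces $M\subset W$ such that $\dim(W/M)=O(D/m)$, $\Pr[V\subset W]\ge p^{-O(mD)}$, and $\cA$ has density at least $p^{-O(D/m)}$ in some coset of $M$.
\end{lemma}

\begin{proof}
Given $V$, let $X_1,X_2,\ldots$ be independent uniform elements of $V$. The numbers $\ent[X_{j+1}\mid X_1,\ldots,X_j]$ lie in $[0,D]$, and their successive decrements are $\info[X_{j+1}:X_{j+2}\mid X_1,\ldots,X_j]$. So one of these decrements, with $0\le j<m$, is at most $D/m$. Put $X=X_{j+1}$ and $X'=X_{j+2}$. By Markov's inequality we can condition on a value of $(X_1,\ldots,X_j)$, of probability at least $\frac12p^{-jD}$, so that $\info[X:X']\le2D/m$.

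The variables $X$, $X'$ and $Z=X+X'$ have the same law, so the right side of \eqref{eq:bsg} is at most $6D/m$. Hence we can condition further on a value of $Z$, of probability at least $\frac12p^{-D}$, so that $\dist[X;X']\le12D/m$. After both conditionings, $X$ is still uniform in $V$ given $V$.

Theorem~\ref{thm:pfr} now gives a subspace $M$ such that $\cA$ has the required density in a coset of $M$ and $\ent[\pi X]=O(D/m)$. Apply Theorem~\ref{thm:cover} to $\pi V$, and let $W$ be the preimage of the resulting subspace. Then $\dim(W/M)=O(D/m)$, and $V\subset W$ with conditional probability at least $p^{-O(D/m)}$. The event on which we conditioned has probability at least $p^{-O(mD)}$.
\end{proof}

\begin{lemma}\label{lem:merge}
Let $D_0\ge2$, let $V$ be a random subspace of $G$ of codimension at most $D_0$, and let $\cA$ be the union of its possible values. There is a subspace $W\subset s\cA$ with
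\[
\Pr[V\subset W]\ge p^{-O(D_0^{1+2\eps}/\eps)}.
\]
\end{lemma}

\begin{proof}
We maintain subspaces $W_-\subset W_+$, where $W_-$ lies in a sumset of $\cA$ and $W_+$ contains $V$ with reasonable probability. Initially $W_+=G$ and $W_-$ is any possible value of $V$. Write $D=\dim(W_+/W_-)\le D_0$, and let $m=\lceil C'D_0^{2\eps}\rceil$ for a large constant $C'$.

Suppose that $D>m$. Condition on $V\subset W_+$, and apply Lemma~\ref{lem:sharp} to the image of $V$ in $W_+/W_-$, obtaining subspaces $M\subset W'$ of this quotient. By Corollary~\ref{cor:linear}, the image of $2k(\cA\cap W_+)$ contains a subspace $M'\subset M$ of codimension $O((D/m)^{1+\eps})$. Replace $W_-$ and $W_+$ by the preimages of $M'$ and $W'$. This uses $2k$ more summands and multiplies $\Pr[V\subset W_+]$ by at least $p^{-O(mD_0)}$. The new value of $D$ is $O(DD_0^\eps/m)$, which is at most $DD_0^{-\eps}$ if $C'$ is large.

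After at most $\lceil1/\eps\rceil$ rounds we have $D\le m$. Then $W_+/W_-$ has at most $p^{D^2}\le p^{mD_0}$ subspaces. Choose a value $V_0\subset W_+$ of $V$ whose image in the quotient is the most likely one, and take $W=W_-+V_0$.
\end{proof}

Put $R=d^{1+2\eps}/\eps$. From now on, an event or a set is called \emph{dense} if it has probability at least $p^{-O(R)}$. Let $z,a,y\in H$ be uniform and independent. We apply Lemma~\ref{lem:merge} three times.

First, for each $a$ with $Y\cap(Y-a)$ nonempty, apply it to $V_z\cap V_{z+a}$ with $z$ uniform in $Y\cap(Y-a)$. This gives a subspace $P_a$ with $P_a^\perp\subset A^2_a$ such that
\[
Z_a=\{z\in Y\cap(Y-a):P_a\subset U_z+U_{z+a}\}
\]
contains a proportion $p^{-O(R)}$ of $Y\cap(Y-a)$. In particular $\dim P_a\le2d$. For the other $a$, let $Z_a$ be empty. The event $z\in Z_a$ is dense, so by the Cauchy-Schwarz inequality the event $\cE_1=\{z,z+y\in Z_a\}$ is dense.

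Second, for each $b$, condition on $\cE_1$ and on $a+y=b$, and apply the lemma to $V_z\cap V_{z+b}$. This gives subspaces $P'_b$ of dimension at most $2d$ with $(P'_b)^\perp\subset A^2_b$, and a dense event $\cE_2\subset\cE_1$ on which
\begin{equation}\label{eq:level1}
P'_{a+y}\subset U_z+U_{z+a+y}.
\end{equation}

Third, for each $y$, condition on $\cE_2$ and on $y$, and apply the lemma to $P_a^\perp\cap(P'_{a+y})^\perp$, which lies in row $y$ of $\phi_\vr(A^2)$. This gives subspaces $Q_y$ of dimension at most $4d$ and a dense event $\cE_3\subset\cE_2$ on which
\begin{equation}\label{eq:level2}
Q_y\subset P_a+P'_{a+y}\qquad\text{and}\qquad Q_y^\perp\subset A^3_y.
\end{equation}
Here and below, a subspace that is left undefined is taken to be $\{0\}$.

\paragraph{Step 3.}
We show that $Q_y$ is controlled by $2d$ affine maps for a dense set of $y$. The point is to find all of these maps in one application of the Freiman-Ruzsa theorem. We use two more known results.

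\begin{theorem}[{\cite[Proposition 3.1]{GP}}]\label{thm:intersect}
Let $V,V'$ be independent random subspaces of $\F^n$, and let $\cE$ be an event of probability $\delta>0$ on which both have dimension at most $r$, where $r\ge1$. There is a fixed subspace $W$ of dimension $O(r+\log(2/\delta))$ such that $\Pr[\cE\text{ and }V\cap V'\subset W]\ge\delta^{O(1)}p^{-O(r)}$.
\end{theorem}

\begin{theorem}[\cite{GGMT1,GGMT2}]\label{thm:functional}
Let $S\subset H$ and $f:S\to\F^m$. Suppose that $f(y_1)+f(y_2)=f(y_3)+f(y_4)$ for at least $\delta|H|^3$ quadruples in $S$ with $y_1+y_2=y_3+y_4$. Then $f$ agrees with an affine map on at least $(\delta/2)^{O(1)}|H|$ elements of $S$.
\end{theorem}

Theorem~\ref{thm:functional} reduces to the form recorded in \cite[Proposition 1.4]{GP} by fixing one point of the quadruple.

For $z\in Z_a$ choose linear maps $\psi_{a,z}:P_a\to U_z$ and $\psi^+_{a,z}:P_a\to U_{z+a}$ such that $\psi^+_{a,z}-\psi_{a,z}$ is the inclusion of $P_a$ in $G$. For $z,z+y\in Z_a$ define
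\begin{equation}\label{eq:defF}
F_{z,a}(y)=\psi_{a,z+y}-\psi_{a,z}=\psi^+_{a,z+y}-\psi^+_{a,z}.
\end{equation}
The image of this map lies in $(U_z+U_{z+y})\cap(U_{z+a}+U_{z+a+y})$. For fixed $y$, the two subspaces in this intersection are independent. Apply Theorem~\ref{thm:intersect} to them for each $y$ with $\Pr[\cE_3\mid y]\ge\frac12\Pr[\cE_3]$. We obtain subspaces $N_y$ of dimension $O(R)$ and a dense event $\cE_4\subset\cE_3$ on which $\Img F_{z,a}(y)\subset N_y$.

Suppose that $\cE_4$ holds, and let $\xi\in Q_y$. By \eqref{eq:level2}, we can write $\xi=\zeta'-\zeta$ with $\zeta\in P_a$ and $\zeta'\in P'_{a+y}$. Since $\zeta=\psi^+_{a,z+y}\zeta-\psi_{a,z+y}\zeta$, we have
\[
\xi-F_{z,a}(y)\zeta=\zeta'-\psi^+_{a,z+y}\zeta+\psi_{a,z}\zeta .
\]
The left side lies in $Q_y+N_y$, and by \eqref{eq:level1} the right side lies in $U_z+U_{z+a+y}$. These two subspaces are independent, because $y$, $z$ and $z+a+y$ are. So Theorem~\ref{thm:intersect} gives a subspace $W_1$ of dimension $O(R)$ and a dense event $\cE_5\subset\cE_4$ on which
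\begin{equation}\label{eq:explained}
Q_y\subset\Img F_{z,a}(y)+W_1.
\end{equation}

Next we show that $F_{z,a}$ is often additive. Let $y'\in H$ be a further uniform element. By the Cauchy-Schwarz inequality, the event that both $(z,a,y)$ and $(z+y',a,y)$ lie in $\cE_5$ is dense. On this event consider
\[
\Delta=F_{z,a}(y+y')-F_{z,a}(y)-F_{z,a}(y').
\]
By \eqref{eq:defF},
\[
\Delta=F_{z+y',a}(y)-F_{z,a}(y)=(\psi^+_{a,z+y+y'}-\psi^+_{a,z+y})-(\psi_{a,z+y'}-\psi_{a,z}).
\]
Hence $\Img\Delta$ lies both in $N_y$ and in $U_z+U_{z+y'}+U_{z+a+y}+U_{z+a+y+y'}$. These subspaces are independent, because $y$, $z$, $y'$ and $z+a+y$ are. A last application of Theorem~\ref{thm:intersect} gives a subspace $W_2$ of dimension $O(R)$ such that $\Img\Delta\subset W_2$ on a dense subevent.

Fix $z$ and $a$ so that this subevent remains dense, say of probability $\delta$ over $(y,y')$. Let $W_0=W_1+W_2$, and let $f(y):P_a\to G/W_0$ be the reduction of $F_{z,a}(y)$. Let $S=\{y:(z,a,y)\in\cE_5\}$. Then a proportion $\delta$ of the pairs $(y,y')$ have $y\in S$ and $f(y+y')=f(y)+f(y')$.

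Let $\Gamma$ be the graph of $f$, and let $\Gamma_S$ be the graph of its restriction to $S$. Write $E(\Gamma_S,\Gamma)$ for the number of solutions of $g_1-g_2=g_3-g_4$ with $g_1,g_2\in\Gamma_S$ and $g_3,g_4\in\Gamma$. Two applications of the Cauchy-Schwarz inequality give
\[
\delta^4|H|^6\le E(\Gamma_S,\Gamma)^2\le E(\Gamma_S,\Gamma_S)E(\Gamma,\Gamma)\le E(\Gamma_S,\Gamma_S)|H|^3.
\]
By Theorem~\ref{thm:functional}, $f$ agrees with an affine map $\Psi:H\to\operatorname{Hom}(P_a,G/W_0)$ on a dense set $T\subset S$.

Let $V=W_0^\perp$, and let $\LL$ be the space of functions $(x,y)\mapsto x\cdot\Psi(y)\zeta$ on $V\times H$, where $\zeta$ ranges over $P_a$. These functions, which we call \emph{forms}, are linear in $x$ and affine in $y$. We have $\dim\LL\le2d$ and $\codim V=O(R)$. By \eqref{eq:level2} and \eqref{eq:explained},
\begin{equation}\label{eq:rows}
(x,t)\in A^3\quad\text{whenever }x\in V,\ t\in T\text{ and }\gamma(x,t)=0\text{ for all }\gamma\in\LL.
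\end{equation}

\paragraph{Step 4.}
We now restrict to subspaces on which $T$ is spread and $\LL$ has few elements of low rank. This needs three lemmas.

\begin{lemma}\label{lem:energy}
There is a constant $C_1\ge1$ such that the following holds. Let $S$ be a nonempty subset of a finite vector space over $\F$, and let $\xi_1,\ldots,\xi_{2N}$ be independent uniform elements of $S$. Suppose that $\Delta\ge N\ge1$ and
\[
\Pr[\xi_1+\cdots+\xi_N=\xi_{N+1}+\cdots+\xi_{2N}]\ge p^{-\Delta}.
\]
Then there is a subspace $W$ with $\dim W\le C_1\Delta$ and $|S\cap W|\ge p^{-C_1\Delta/N}|S|$.
\end{lemma}

\begin{proof}
Let $\cE$ be the event in the hypothesis. For $I\subset\{1,\ldots,N\}$, this event says that $\Sigma_I=\sum_{i\in I}\xi_i$ equals a signed sum of the other variables. Let $q_1$ and $q_2$ be the laws of these two independent sums. The law of $\Sigma_I$ given $\cE$ is $q=q_1q_2/\Pr[\cE]$. By Gibbs' inequality, used twice,
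\[
\ent[\Sigma_I\mid\cE]\le\sum q\log_p\frac1{q_1}=\log_p\frac1{\Pr[\cE]}-\sum q\log_p\frac q{q_2}\le\Delta.
\]
Condition on $\cE$, and let $X=\sum_{i\le N}c_i\xi_i$ with $c\in\F^N$ uniform. Then $X$ is a uniform element of the span of $\xi_1,\ldots,\xi_N$. Given $c$, it is a linear combination of $p-1$ sums $\Sigma_I$, so $\ent[X]\le N+(p-1)\Delta\le p\Delta$. Theorem~\ref{thm:cover} gives a subspace $W$ of dimension $O(\Delta)$ that contains $\xi_1,\ldots,\xi_N$ with conditional probability at least $p^{-O(\Delta)}$. Therefore $(|S\cap W|/|S|)^N\ge p^{-O(\Delta)}$.
\end{proof}

\begin{lemma}\label{lem:growth}
For every $D_0\ge2$ there is $1\le\Theta=O(\log^2D_0)$ such that the following holds. Let $S$ be a subset of a space of dimension at most $D_0$, closed under scalar multiplication, with $|S|=p^\sigma>1$. Then there are $j\ge1$ and a subspace $K\subset jS$ with $\dim K\ge j\sigma/\Theta$.
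\end{lemma}

\begin{proof}
Put $t=\sigma/(2+2\log D_0)$. If $t$ is bounded by a constant, take $j=1$ and let $K$ be a line in $S$. So assume that $t$ is sufficiently large.

Start with $W$ equal to the whole space. As long as there is a subspace $W'\subset W$ with $\dim W'\le\frac12\dim W$ and $|S\cap W'|\ge p^{-t}|S\cap W|$, replace $W$ by $W'$. During the first $1+\log D_0$ rounds we have $|S\cap W|\ge p^{\sigma/2}$, so that $W\ne\{0\}$. The process therefore stops within $\log D_0$ rounds. Let $S'=S\cap W$ and $D=\dim W\ge\sigma/2\ge t$, and put $N=\lceil D/t\rceil$.

We claim that $|NS'|>p^{D/(2C_1)}$. If not, Lemma~\ref{lem:energy} applies to $S'$ with $\Delta=D/(2C_1)$, which is at least $N$ because $t$ is large. It yields a subspace of dimension at most $D/2$ containing a proportion $p^{-t}$ of $S'$, which contradicts the choice of $W$.

Let $X_i$ be the sum of $2^i$ independent uniform elements of $NS'$, and let $\delta>0$ be a small constant. The entropies $\ent[X_i]$ increase with $i$ and lie in $[D/(2C_1),D]$. So for some $i\le1/\delta$,
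\[
\dist[X_i;-X_i]=\ent[X_{i+1}]-\ent[X_i]\le\delta D.
\]
By Theorem~\ref{thm:pfr} there is a subspace $M$ with $\dim M\ge D/(2C_1)-O(\delta D)$ such that $2^iNS'$ has density at least $p^{-\lambda}$ in a coset of $M$, where $2\le\lambda=O(\delta D+1)$. Apply Corollary~\ref{cor:linear} with $1/\log\lambda$ in place of $\eps$. It gives a subspace $K\subset M$ of codimension $O(\lambda)$ with $K\subset jS$, where $j=O(2^iN\log D_0)$. If $\delta$ is small and $t$ is large, then $\dim K\ge D/(4C_1)$. Since $j=O(D\log^2D_0/\sigma)$, the lemma follows.
\end{proof}

The third lemma is a well-known version, valid over small fields, of a result of Flanders~\cite{Fl}. We include the short proof.

\begin{lemma}\label{lem:flanders}
Let $K$ be a linear space of bilinear forms on $V\times H_0$, all of rank at most $r$. Then all of them vanish on a product $V'\times H'$ of subspaces, each of codimension at most $2r$.
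\end{lemma}

\begin{proof}
We may assume that some $\beta\in K$ has rank exactly $r$. Let $V_1$ and $H_1$ be its left and right kernels, which have codimension $r$. Suppose that $\beta'\in K$ has rank $r'$ on $V_1\times H_1$. In suitable bases, $\beta'$ and $\beta'+\beta$ have submatrices
\[
\begin{pmatrix}B_1&B_2\\B_3&B_4\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}B_1+I_r&B_2\\B_3&B_4\end{pmatrix},
\]
where $B_4$ is invertible of size $r'$. With $B=B_1-B_2B_4^{-1}B_3$, their ranks are $r'+\rank B$ and $r'+\rank(B+I_r)$. Hence $2r\ge2r'+r$. So passing to $V_1\times H_1$ halves the maximal rank, and we iterate.
\end{proof}

Let $T$ have density at least $p^{-\lambda}$, where $2\le\lambda=O(R)$. Take $\Theta$ from Lemma~\ref{lem:growth} with $D_0=2d$, and put
\[
\eta=c_0\lambda^{-\eps},\qquad\kappa=24k^2\Theta.
\]
We repeatedly shrink $V$ and an affine subspace $t_0+H_0$, which is initially $H$. Each time we replace $T$ by $T\cap(t_0+H_0)$ and replace $\LL$ by its space of restrictions to $V\times(t_0+H_0)$. This preserves \eqref{eq:rows}. By the \emph{rank} of $\gamma\in\LL$ we mean the rank of its bilinear part $\dot\gamma(x,y)=\gamma(x,t_0+y)-\gamma(x,t_0)$ on $V\times H_0$. There are two kinds of move.

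\begin{itemize}
\item[(i)] If $T$ is not $\eta$-spread in $t_0+H_0$, pass to an affine subspace, of some codimension $j$, in which its density is larger by a factor of more than $p^{\eta j}$.
\item[(ii)] If $\LL$ has a nonzero subspace $K$ all of whose elements have rank at most $\kappa\dim K$, apply Lemma~\ref{lem:flanders} to their bilinear parts. Pass to a coset of $H'$ in which the density of $T$ is no smaller. On the product of $V'$ with this coset, the forms in $K$ depend on $x$ alone. Replace $V$ by their common kernel in $V'$. This lowers $\dim\LL$ by at least $\dim K$, at a cost of at most $(4\kappa+1)\dim K$ in codimension.
\end{itemize}

The density of $T$ never decreases. So moves of type (i) cost at most $\lambda/\eta$ in total, and moves of type (ii) cost $O(\kappa d)$ in total. When no move is possible, $T$ is $\eta$-spread and every nonzero form in $\LL$ has rank greater than $\kappa$.

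Moreover, for every $\rho\geq 0$,
\begin{equation}\label{eq:fewlowrank}
\big|\{\gamma\in\LL:\rank\gamma\le\rho\}\big|\le p^{\rho/(24k^2)}.
\end{equation}
Indeed, suppose that this set has size $p^\sigma>1$. Lemma~\ref{lem:growth} gives a nonzero subspace $K$ with $\dim K\ge j\sigma/\Theta$ whose elements have rank at most $j\rho$. Since move (ii) is not possible, $j\rho>\kappa j\sigma/\Theta$, which is \eqref{eq:fewlowrank}.

\paragraph{Step 5.}
Let $A^4=\phi_{\vr^\ell}(A^3)$. We show that there is a set $X\subset V$ of density at least $15/16$ such that
\begin{equation}\label{eq:columns}
(x,y)\in A^4\quad\text{whenever }x\in X,\ y\in H_0\text{ and }\dot\gamma(x,y)=0\text{ for all }\gamma\in\LL.
\end{equation}
Let $\mu$ be the multiple of $1_{T-t_0}$ with mean $1$ on $H_0$. We take Fourier transforms on $H_0$, with $\theta$ ranging over its dual space. By Theorem~\ref{thm:spread}, $\sum_\theta|\widehat\mu(\theta)|^k\le1.1$.

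For $x\in V$, write $\gamma_x$ for the linear functional $\dot\gamma(x,\cdot)$, and put
\[
g_x(y)=\mu(y)\sum_{\gamma\in\LL}e(\gamma(x,t_0+y)),\qquad\text{so that}\qquad
\widehat g_x(\theta)=\sum_{\gamma\in\LL}e(\gamma(x,t_0))\,\widehat\mu(\theta-\gamma_x).
\]
The function $g_x$ is nonnegative, and by \eqref{eq:rows} we have $(x,t_0+y)\in A^3$ whenever $g_x(y)>0$. Expanding and translating $\theta$ gives
\begin{equation}\label{eq:total}
\sum_\theta|\widehat g_x(\theta)|^{2k}\le|\LL|\big(1.1+\Lambda(x)\big),
\end{equation}
where
\[
\Lambda(x)=\sum_{(\gamma^2,\ldots,\gamma^{2k})\ne0}\ \sum_\theta|\widehat\mu(\theta)|\prod_{i=2}^{2k}|\widehat\mu(\theta-\gamma^i_x)|
\]
and the outer sum is over the nonzero tuples in $\LL^{2k-1}$.

Consider a tuple whose largest rank is $\rho$, attained by a form $\gamma$. By H\"older's inequality, its inner sum is at most
\[
\Big(\sum_\theta|\widehat\mu(\theta)|^k|\widehat\mu(\theta-\gamma_x)|^k\Big)^{1/k}\Big(\sum_\theta|\widehat\mu(\theta)|^{2k}\Big)^{1-1/k}.
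\]
For uniform $x\in V$, the functional $\gamma_x$ is uniform on a subspace of size $p^\rho$. So the first bracket has expectation at most $1.1^2p^{-\rho}$, and by Jensen's inequality the inner sum has expectation at most $2p^{-\rho/k}$. By \eqref{eq:fewlowrank} there are at most $p^{\rho/(2k)}$ such tuples, and there are none with $\rho\le\kappa$. Since $\kappa\ge24k^2$,
\[
\E_x\Lambda(x)\le2\sum_{\rho>\kappa}p^{-\rho/(2k)}\le8k\,2^{-12k}\le\frac1{160k}.
\]
Hence $X=\{x\in V:\Lambda(x)\le1/(10k)\}$ has density at least $15/16$.

Fix $x\in X$. Keeping only some terms with $\theta=0$ in $\Lambda(x)$ shows that $\sum_{\gamma\ne0}|\widehat\mu(-\gamma_x)|\le1/(10k)$. It follows that $\gamma\mapsto\gamma_x$ is injective, and that $|\widehat g_x(0)|^{2k}\ge0.8$. Each $\gamma_x$ is constant on the support of $g_x$, so $|\widehat g_x(\gamma_x)|=|\widehat g_x(0)|$. Now let $y\in H_0$ satisfy $\gamma_x(y)=0$ for all $\gamma\in\LL$, and consider
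\[
\sum_\theta|\widehat g_x(\theta)|^{2k}e(\theta(y)).
\]
The terms with $\theta=\gamma_x$ contribute at least $0.8|\LL|$. By \eqref{eq:total}, the others contribute at most $0.4|\LL|$ in absolute value. So the sum is positive. It equals the value at $y$ of the convolution of $k$ copies of $g_x$ with $k$ copies of its reflection. Thus $y\in kS-kS$, where $S$ is the column of $A^3$ at $x$. This proves \eqref{eq:columns}.

\paragraph{Step 6.}
The last operation $\phi_\hr$ fills in the columns outside $X$.

\begin{lemma}\label{lem:anchors}
Let $X\subset V$ have density at least $15/16$, and let $2^m>r\log p$. There are $u_1,\ldots,u_m\in V$ such that $X$ has density greater than $1/2$ in every subspace $K\subset V$ of codimension at most $r$ that contains $u_1,\ldots,u_m$.
\end{lemma}

\begin{proof}
Let $f_0$ equal $1$ on $X$ and $16$ on $V\setminus X$, so that $\E f_0\le2$. Define $f_i(x)=f_{i-1}(x)f_{i-1}(x+u_i)$, where $u_i$ is chosen by averaging so that $\E f_i\le(\E f_{i-1})^2$. Then $\E f_m\le2^{2^m}$. Suppose that $K$ is as in the statement, and let $\tau$ be the density of $V\setminus X$ in $K$. Since $K$ contains every $u_i$, the mean of $\log f_m$ over $K$ is $4\tau2^m$. By Jensen's inequality,
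\[
2^{4\tau2^m}\le\E_{x\in K}f_m(x)\le p^r2^{2^m}.
\]
Hence $4\tau<2$.
\end{proof}

Apply the lemma with $r=2d$ and $m=O(\log d)$, and define
\begin{align*}
W&=\{y\in H_0:\dot\gamma(u_i,y)=0\text{ for all }i\le m\text{ and }\gamma\in\LL\},\\
B&=\{(x,y)\in V\times W:\dot\gamma(x,y)=0\text{ for all }\gamma\in\LL\}.
\end{align*}
For $y\in W$, the row $B_y$ is a subspace of $V$ of codimension at most $2d$ that contains every $u_i$. So $X$ contains more than half of $B_y$, and every element of $B_y$ is a difference of two elements of $X\cap B_y$. By \eqref{eq:columns} we have $X\cap B_y\subset A^4_y$. Therefore $B\subset\phi_\hr(A^4)=\phi_w(A)$.

After extending a basis of the forms $\dot\gamma$ to $G\times H$, we see that $B$ is a bilinear variety with
\[
r_1=O(R+\kappa d),\qquad r_2=O(R^{1+\eps}+\kappa d+d\log d),\qquad r_3\le2d.
\]
Here $d=O(L^{1+\eps})$ and $R=d^{1+2\eps}/\eps$. Also $\kappa=O(\eps^{-2}\log^2d)=O(\eps^{-4}d^{2\eps})$. Since $(1+\eps)^2(1+2\eps)\le1+7\eps$ for $\eps\le1/2$, the codimension of $B$ is $O(\eps^{-4}L^{1+7\eps})$, as required. \qed

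\section{Proof of Theorem~\ref{thm:spread}}\label{sec:spread}

We first bound the number of large Fourier coefficients. Lemma~\ref{lem:energy} places many of them in a small subspace. Spreadness then shows that $\mu$ is much flatter as seen from that subspace, so the argument can be repeated.

Put $\eta=c_0\lambda^{-\eps}$. For a subspace $W$, let $\mu_W$ be obtained by averaging $\mu$ over the cosets of $W^\perp$. Then $\mu_W$ has the same Fourier coefficients as $\mu$ on $W$, and spreadness says that $\mu_W\le p^{\eta\dim W}$ everywhere.

Fix an integer $t\ge1$, and let $S=\{\xi:|\widehat\mu(\xi)|\ge p^{-t}\}$. We claim that
\begin{equation}\label{eq:spectrum}
|S|\le p^{C_2t/\eps}
\end{equation}
for a constant $C_2$. We maintain a nonempty set $S'\subset S$, a subspace $W\supset S'$ and a number $\lambda'$ with $\mu_W\le p^{\lambda'}$. Initially $S'=S$, $W=\F^n$ and $\lambda'=\lambda$.

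Suppose that $\lambda'>t$, and let $N=\lceil\lambda'/t\rceil$. We bound the additive energy of $S'$ from below by the argument of Shkredov~\cite{Sh}. Choose complex numbers $c_\xi$ of modulus $1$ so that $f(x)=\E_{\xi\in S'}c_\xi e(-\xi\cdot x)$ satisfies
\[
\E\,\mu_Wf=\E_{\xi\in S'}|\widehat\mu(\xi)|\ge p^{-t}.
\]
By Jensen's inequality and orthogonality of characters,
\[
p^{-2Nt}\le\E\,\mu_W|f|^{2N}\le p^{\lambda'}\,\E|f|^{2N}\le p^{\lambda'}\Pr[\xi_1+\cdots+\xi_N=\xi_{N+1}+\cdots+\xi_{2N}],
\]
where the $\xi_i$ are independent and uniform in $S'$. Hence Lemma~\ref{lem:energy} applies with $\Delta=3Nt\le6\lambda'$. It gives a subspace $W'$ with
\[
\dim W'\le6C_1\lambda'\qquad\text{and}\qquad|S'\cap W'|\ge p^{-3C_1t}|S'|.
\]
If $c_0\le1/(6C_1)$, then $\eta\dim W'\le\lambda^{-\eps}\lambda'$. So we may replace $(S',W,\lambda')$ by $(S'\cap W',W',\lambda^{-\eps}\lambda')$.

After at most $\lceil1/\eps\rceil$ rounds we have $\lambda'\le t$. Parseval's identity then gives $|S'|p^{-2t}\le\E\,\mu_W^2\le p^t$. Each round lost a factor of at most $p^{3C_1t}$, so \eqref{eq:spectrum} follows.

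Next let $\xi\ne0$, and let $W$ be the line spanned by $\xi$. The function $p^\eta-\mu_W$ is nonnegative and has mean $p^\eta-1$. So $|\widehat\mu(\xi)|\le p^\eta-1<1/p$, provided that $c_0$ is small. Group the nonzero coefficients according to the integer $t\ge2$ for which $p^{-t}\le|\widehat\mu(\xi)|<p^{1-t}$. For $k\ge\max(4C_2/\eps,20)$, the bound \eqref{eq:spectrum} gives
\[
\sum_{\xi\ne0}|\widehat\mu(\xi)|^k\le\sum_{t\ge2}p^{C_2t/\eps-k(t-1)}\le\sum_{t\ge2}p^{-kt/4}\le0.1.
\]
This proves the theorem. \qed

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
Let $\eta=c_0\lambda^{-\eps}$. Among the affine subspaces of the given coset, choose one, say $t_0+M'$, that maximizes the density of $T$ multiplied by $p^{-\eta\codim M'}$, where codimension is measured in $M$. The maximum is at least $p^{-\lambda}$. So $\codim M'\le\lambda/\eta=O(\lambda^{1+\eps})$, and $T$ has density at least $p^{-\lambda}$ in $t_0+M'$. By maximality, $T\cap(t_0+M')$ is $\eta$-spread there. Let $\mu$ be the normalized indicator of $(T-t_0)\cap M'$ on $M'$. By Theorem~\ref{thm:spread}, for every $x\in M'$,
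\[
\sum_\theta|\widehat\mu(\theta)|^{2k}e(\theta(x))\ge0.9,
\]
where $\theta$ ranges over the dual of $M'$. Hence $M'\subset kT-kT$.
\end{proof}

\end{document}
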